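\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{Avoiding effective bi-immunity by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Computability theory, DNC functions, effective bi-immunity}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{abstract}
Answering a question of Jockusch and Lewis, Beros \cite{beros} showed that some DNC function computes no effectively bi-immune set. His proof and the later ones rest on the combinatorics of bushy trees. We give a short, self-contained proof that needs none of it. The function is built by finite extensions, and the only restraint at each stage is a bounded number of forbidden values at each argument.
\end{abstract}

\maketitle

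\section{Introduction}

This note concerns how much immunity can be extracted from a diagonally non-computable (DNC) function. From any such function one can compute an effectively immune set, by a theorem of Jockusch \cite{jockusch}, and a bi-immune set, by a theorem of Jockusch and Lewis \cite{joLe}. Beros \cite{beros} used a priority construction of a tree to show that the two conclusions cannot be combined.

The simplest earlier proof known to us has two parts. Jain and Patey independently observed that an effectively bi-immune set computes a computably bounded DNC function (see \cite[Section 2]{bkk} and \cite{patey}). By a theorem of Ambos-Spies, Kjos-Hanssen, Lempp and Slaman \cite{akls}, some DNC function computes no function of that kind. The work lies in the second part. Its streamlined proof by Khan and Miller \cite{khanMiller} forces with sets of strings that are small in the sense of bushy trees, and uses three lemmas on such trees: concatenation, preservation of smallness under unions, and closure.

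We shall forbid individual values instead of strings. Restraints of this kind can be merged by taking their union, and a string that obeys them is never a dead end. The trees and all three lemmas therefore disappear, and a single appeal to compactness takes their place. The passage through bounded DNC functions is not needed either.

The ingredients have antecedents. Our approximations are the conditions of A.~W.~Miller's eventually different forcing \cite{miller}, in the form used in \cite{gms}; Miller used compactness to show that this forcing adds no dominating real. Making a question $\Sigma^0_1$ by asking it of every member of a compact class is a familiar device in the study of Ramsey's theorem, as in \cite{dzJo}. Our division into two cases follows \cite{akls, khanMiller}, and the final pigeon-hole step also occurs in the observation of Jain and Patey. What we offer is their combination into a direct proof of the following.

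\begin{Theorem}[Beros]\label{main}
Some DNC function computes no effectively bi-immune set.
\end{Theorem}

\section{Preliminaries}

As usual, $W_e$, $\phi_e$ and $\Phi_e$ are the $e^{th}$ computably enumerable (c.e.) set, partial computable function and Turing functional. A \emph{string} is a finite sequence of natural numbers. We identify strings and functions with their graphs, which are subsets of $\mathbb N \times \mathbb N$. Thus $\sigma \subseteq \tau$ says that $\tau$ extends $\sigma$, and $\tau$ \emph{meets} a set $B \subseteq \mathbb N \times \mathbb N$ if $(n,\tau(n)) \in B$ for some $n < |\tau|$. A convergent computation $\Phi_e^\tau(x)$ may query its oracle only at arguments less than $|\tau|$.

\begin{Definition}
A total function $f$ is \emph{DNC} if there is no $n$ with $\phi_n(n)\downarrow\; = f(n)$.
\end{Definition}

\begin{Definition}
Let $h$ be a total computable function. An infinite, coinfinite set $A$ is \emph{effectively bi-immune via $h$} if $|W_a| < h(a)$ whenever $W_a$ is contained in $A$ or in its complement. It is \emph{effectively bi-immune} if there is such an $h$.
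\end{Definition}

Allowing separate bounds for $A$ and its complement gives the same notion, since we may pass to their maximum. We use the Recursion Theorem in the following form: if the sets $V_a$ are uniformly c.e., then $W_a = V_a$ for some $a$.

\section{Two Definitions and a Lemma}

\begin{Definition}
A set $B \subseteq \mathbb N \times \mathbb N$ has \emph{width at most $k$} if, for every $n$, there are at most $k$ numbers $v$ with $(n,v) \in B$. It has \emph{finite width} if this holds for some~$k$.
\end{Definition}

\begin{Definition}
Fix a string $\sigma$ and $k \in \mathbb N$, and let $E$ be a set of strings. Relative to $\langle \sigma, k \rangle$, a set $B$ \emph{blocks} $E$ if $B$ has width at most $k$, is disjoint from $\sigma$, and meets every member of $E$ that extends $\sigma$. If no set blocks $E$, then $E$ is \emph{unavoidable}.
\end{Definition}

\begin{Lemma}\label{lemma}
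If $E$ is c.e., then ``$E$ is unavoidable relative to $\langle \sigma, k \rangle$'' is a $\Sigma^0_1$ statement, uniformly in $\sigma$, $k$ and an index for $E$.
\end{Lemma}

\begin{proof}
Having width at most $k$, being disjoint from $\sigma$, and meeting a given string are closed conditions on a point $B$ of the compact space $2^{\mathbb N \times \mathbb N}$. Hence $E$ is unavoidable if and only if some finite $F \subseteq E$ is unavoidable. For finite $F$ this is decidable: if $B$ blocks $F$ then so does $B \cap \bigcup F$, so we need only test the subsets of the finite set~$\bigcup F$.
\end{proof}

\section{Proof of the Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $e$ and each total computable $h$, we must satisfy
\[
R_{e,h}:\quad \Phi_e^f \text{ is not the characteristic function of a set effectively bi-immune via } h.
\]
List these countably many requirements in any order. Neither the list nor the construction has to be effective.

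We build strings $\sigma_0 \subsetneq \sigma_1 \subsetneq \cdots$ and sets $S_0 \subseteq S_1 \subseteq \cdots$, each of finite width, with $\sigma_s \cap S_s = \emptyset$. We start from the empty string $\sigma_0$ and
\[
S_0 = \{ (n, \phi_n(n)) : \phi_n(n)\downarrow \}.
\]
Then $f = \bigcup_s \sigma_s$ is total and disjoint from every $S_s$. In particular, $f$ is DNC.

\medskip
\textbf{Construction:} At stage $s$, let $R_{e,h}$ be the $s^{th}$ requirement and let $k$ bound the width of $S_s$. We work relative to $\langle \sigma_s, k \rangle$. For finite $D \subseteq \mathbb N$, put
\[
E_D = \{ \tau : \Phi_e^\tau \text{ is defined and constant on } D \}.
\]
By Lemma \ref{lemma} and the Recursion Theorem, there is an $a$ such that $W_a$ is enumerated as follows: search for a set $D$ of size $h(a)$ for which $E_D$ is unavoidable, and enumerate the elements of the first such $D$ found.

\textit{Case 1: The search finds $D$.} Since $S_s$ does not block $E_D$, some $\tau \in E_D$ extends $\sigma_s$ and is disjoint from $S_s$. Fix such a $\tau$, and let $S_{s+1} = S_s$.

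\textit{Case 2: The search never ends.} For each $D \subseteq [0, 2h(a))$ of size $h(a)$, choose a set $B_D$ that blocks $E_D$. Let $S_{s+1}$ be the union of $S_s$ and these finitely many sets, and let $\tau = \sigma_s$.

In both cases $S_{s+1}$ has finite width and is disjoint from $\tau$. Obtain $\sigma_{s+1}$ by appending to $\tau$ any $v$ with $(|\tau|, v) \notin S_{s+1}$.

\medskip
\textbf{Verification:} Suppose that $\Phi_e^f$ is the characteristic function of a set $A$, and consider the stage $s$ devoted to $R_{e,h}$.

Case 2 cannot have occurred. Indeed, by the pigeon-hole principle, $\Phi_e^f$ is constant on some $D \subseteq [0, 2h(a))$ of size $h(a)$. A long enough initial segment of $f$ extends $\sigma_s$ and lies in $E_D$. In Case 2 it would meet $B_D \subseteq S_{s+1}$, whereas $f$ is disjoint from $S_{s+1}$.

So Case 1 occurred. Then $|W_a| = h(a)$ and $\Phi_e^f$ is constant on $W_a$, which means that $W_a$ is contained in $A$ or in its complement. Hence $A$ is not effectively bi-immune via $h$.
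\end{proof}

\section{Conclusion}

The search in Section \ref{proof} consults a bound on the width of $S_s$ but never the set itself, so $S_0$ may be arbitrarily complicated. Together with a change in the sets $E_D$, this gives the stronger statement that is extracted from Beros's construction in \cite[Section 2]{bkk}.

\begin{Corollary}[Beros]
For every oracle $X$, there is a function $f$, DNC relative to $X$, in which no effectively bi-immune set is c.e.
\end{Corollary}

\begin{proof}
Start from $S_0 = \{ (n, \Phi^X_n(n)) : \Phi^X_n(n)\downarrow \}$. Let $R_{e,h}$ demand that $\operatorname{dom} \Phi_e^f$ not be effectively bi-immune via $h$, and use $E_D = \{ \tau : D \subseteq \operatorname{dom} \Phi_e^\tau \}$.

For any $m$, the Recursion Theorem gives a $b$ with $W_b = [m, m+h(b))$, and every set that is effectively bi-immune via $h$ has an element in this interval. Laying $h(a)$ such intervals end to end, we obtain an $N$ such that every such set has at least $h(a)$ elements below $N$. Use $N$ in place of $2h(a)$ in Case 2.

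Suppose that $A = \operatorname{dom} \Phi_e^f$ is effectively bi-immune via $h$. In Case 1 we have $W_a \subseteq A$ and $|W_a| = h(a)$. In Case 2, $A$ contains some $D \subseteq [0,N)$ of size $h(a)$, so $f$ meets $B_D$. Both are impossible.
\end{proof}

It is noted in \cite{beros} that the function in Theorem \ref{main} can be taken to be $\Delta^0_2$. Our construction gives a little more.

\begin{Corollary}
Some DNC function of low degree computes no effectively bi-immune set.
\end{Corollary}

\begin{proof}
We run the construction with oracle $\emptyset'$, letting $h$ range over all partial computable functions. At stage $s$ we have $\sigma_s$, a bound $k$ on the width of $S_s$, and a program that computes $S_s$ from $\emptyset'$. The index $a$ is found effectively, because the Recursion Theorem is uniform. If the oracle reports that $h(a)$ diverges, we take $\tau = \sigma_s$ and $S_{s+1} = S_s$. Otherwise it tells us which case holds. In Case 1 it finds $\tau$ by searching. In Case 2, the sets that block $E_D$ form a nonempty $\Pi^0_1$ class in $2^{\mathbb N \times \mathbb N}$ whose index we know. We take for $B_D$ its leftmost member, which $\emptyset'$ computes uniformly, and we add $k$ to the width bound for each $D$.

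To make $f$ low, insert for each $e$ a stage at which we ask $\emptyset'$ whether the set $J_e = \{ \tau : \Phi_e^\tau(e)\downarrow \}$ is unavoidable. If it is, extend to a member of $J_e$ as in Case 1. If not, add a set that blocks $J_e$ as in Case 2. Then $e \in f'$ exactly when the answer was yes, so $f' \leq_T \emptyset'$.
\end{proof}

Lastly, the theorem on which the earlier short proof depends can be obtained in the same way.

\begin{Corollary}[Ambos-Spies, Kjos-Hanssen, Lempp and Slaman \cite{akls}]
Some DNC function computes no computably bounded DNC function.
\end{Corollary}

\begin{proof}
At the stage for $e$ and $h$, put $E_{x,i} = \{ \tau : \Phi_e^\tau(x)\downarrow\; = i \}$. Let $\phi_a$ be the partial computable function that, on input $x$, searches for an $i$ with $E_{x,i}$ unavoidable and outputs the first one found. If $\phi_a(a)\downarrow\; = i$, extend to a member of $E_{a,i}$ as in Case 1; then $\Phi_e^f(a) = \phi_a(a)$. If $\phi_a(a)$ diverges, block $E_{a,i}$ for every $i < h(a)$ as in Case 2; then $\Phi_e^f(a)$ is undefined or at least $h(a)$. Either way, $\Phi_e^f$ is not a DNC function lying everywhere below $h$.
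\end{proof}

\end{document}
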